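\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbf{F}}
\newcommand{\LL}{\mathbf{L}}

\title[Subpolynomial mixing with non-linear jumps]{Subpolynomial mixing for Markov chains on finite fields with non-linear jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a bijection of $\F_p$ given by a non-linear rational function of bounded degree. J.~He proved that the lazy version of the chain $X_{n+1}=f(X_n)\pm\gamma$ mixes in $p^{1+o(1)}$ steps. We lower this to $\exp(O((\log p)^{2/3}))$ for every such $f$ and every $\gamma\neq0$, and to $\exp(O(\sqrt{\log p}))$ when $f$ is a polynomial. The second bound also holds for $f(x)=x^2$ when $p\equiv3\pmod 4$. Laziness is not needed, and the mixing time is still $p^{o(1)}$ when the degree of $f$ is $p^{o(1)}$. In place of exponential sums, the proofs use an auxiliary polynomial and Wronskian determinants.
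\end{abstract}

\maketitle

\section{Introduction}
Simple random walk on $\F_p$ takes order $p^2$ steps to mix. Chung, Diaconis and Graham \cite{CDG} found that doubling the position before each step reduces this to $O(\log p\log\log p)$. Chatterjee and Diaconis \cite{CD} showed that such a speedup is typical. For most bijections $f$, the chain
\begin{equation}
\label{eq: chain}
X_{n+1}=f(X_n)+\varepsilon_{n+1},
\end{equation}
with independent increments uniform on $\{-1,0,1\}$, mixes in $O(\log p)$ steps. They raised the problem of proving fast mixing for explicit $f$. For non-linear rational functions of bounded degree, He \cite{He} obtained the bound $O(p^{1+\epsilon})$ for every $\epsilon>0$. The exponent comes from the square-root cancellation in the Weil bound.

In this paper we replace the exponent $1+\epsilon$ by $o(1)$, for all the chains whose mixing times are bounded in \cite{He}. For example, when $p\equiv2\pmod 3$ is odd, the chain $X_{n+1}=X_n^3\pm1$ mixes in $\exp(O(\sqrt{\log p}))$ steps.

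\subsection{Main results}
We use the class of functions introduced in \cite{He}. A bijection $f:\F_p\to\F_p$ belongs to $\mathcal{B}(p,d)$ if it agrees with $P/Q$ away from the zeros of $Q$, where $P,Q\in\F_p[x]$ are coprime of degree at most $d$, and $P/Q$ is not a polynomial of degree at most one.

The increments $\varepsilon_n$ in \eqref{eq: chain} will always be independent with a common law $\mu$ on $\F_p$. For $\theta>0$, call $\mu$ \emph{$\theta$-spread} if it gives mass at least $\theta$ to each of two distinct points. The \emph{lazy version} of \eqref{eq: chain} stays put with probability $1/2$ and otherwise takes a step of \eqref{eq: chain}.

\begin{theorem}
\label{thm: main}
There is an absolute constant $C$ with the following property. Let $p$ be an odd prime, $d\geq2$ and $f\in\mathcal{B}(p,d)$, and let $\mu$ be $\theta$-spread. Let $X_n$ be the chain \eqref{eq: chain} or its lazy version, and let $\pi$ be uniform on $\F_p$. Then for all $n\geq 0$,
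\begin{equation*}
\sup_{X_0\in\F_p}\|\Prob(X_n\in\cdot)-\pi\|_{TV}\leq 2e^{-\theta^2n/T},\qquad T=\exp\left(C(\log p)^{2/3}(\log d)^{1/3}\right).
\end{equation*}
If $P/Q$ is a polynomial, the same bound holds with $T=\exp\left(C\sqrt{\log p\,\log d}\right)$.
\end{theorem}

\begin{remark}
The lazy chain with $\mu$ uniform on $\{\pm\gamma\}$ is the subject of \cite[Theorem 1.2]{He}, and the non-lazy chain with $\mu$ uniform on $\{0,\pm\gamma\}$ is the subject of \cite[Theorem 4.5]{He}. In both cases the bound $O(p^{1+\epsilon})$ on the mixing time becomes $O(T)$, uniformly in $\gamma\neq0$. The degree need not be bounded, since $T=p^{o(1)}$ whenever $d=p^{o(1)}$.
\end{remark}

\begin{remark}
When $\mu$ has a bounded number of atoms, counting the possible values of $X_n$ shows that order $\log p$ steps are needed. For bounded $d$ this is expected to be the true order (see \cite{Shk}). We do not prove this, nor a polylogarithmic bound in general. Remark \ref{rmk: limit} explains where our argument stops.
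\end{remark}

Here is the idea of the proof. If the chain mixes slowly, Cheeger's inequality produces sets $A$ and $B$ of about the same size, with $|B|\leq p/2$, and a long arithmetic progression $I$, such that every composition
\begin{equation}
\label{eq: words}
(f+h_s)\circ\dots\circ(f+h_1),\qquad h_1,\dots,h_s\in I,
\end{equation}
sends most of $A$ into $B$. The graphs of these maps are then algebraic curves with many points in $A\times B$. A dimension count gives a non-zero polynomial $G(h_1,\dots,h_{s-1},x,y)$ which vanishes on all of them, and which has small degree in each $h_i$ and degree less than $p$ in $y$. On the other hand, a Wronskian argument shows that no such polynomial exists once there are enough curves.

The method also applies to squaring, which is not a bijection. The next result improves \cite[Theorem 1.8]{He}.

\begin{theorem}
\label{thm: square}
There is an absolute constant $C$ with the following property. Let $p\equiv3\pmod4$ be prime, let $f(x)=x^2$, and let $\mu$ be $\theta$-spread and invariant under $x\mapsto-x$. Let $X_n$ be the chain \eqref{eq: chain} or its lazy version. Let $\pi$ be the law of $Z^2+\varepsilon_1$, where $Z$ is uniform on $\F_p$ and independent of $\varepsilon_1$. Then for all $n\geq0$,
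\begin{equation*}
\sup_{X_0\in\F_p}\|\Prob(X_n\in\cdot)-\pi\|_{TV}\leq 2e^{-\theta^2n/T},\qquad T=\exp\left(C\sqrt{\log p}\right).
\end{equation*}
\end{theorem}

\subsection{Related work}
Sharp results are known when $f$ is linear \cite{CDG,EV} and when $f$ is a random bijection \cite{CD,BP}. For $f(x)=1/x$, with increments drawn from a fixed law on $\mathbf{Z}$, He, Pham and Xu \cite{HPX} proved the bound $O(\log p)$, which is stronger than Theorem \ref{thm: main} in that case. Their proof uses expansion in $\SL_2(\F_p)$ \cite{BG}, and so is tied to maps of degree one. We also pass to $\SL_2(\F_p)$ for maps of degree one, where we use Helfgott's diameter bound \cite{Hel}.

Shkredov \cite{Shk} used growth in the affine group to obtain bounds of the form $p^{o(1)}$ for some related chains, in which the noise is multiplicative or $f$ is a discrete exponential. For the lazy square-and-add chain (see \cite{DHI}) with $p\equiv3\pmod4$, he sharpened He's bound to $O(p\log p)$. We know of no earlier bound below $p^{1-o(1)}$ for the chains of \cite{He} when the rational function has degree at least two.

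Our construction of $G$ is an interpolation with multiplicities, in the tradition of Stepanov's method and of Guruswami and Sudan \cite{GS}. It relies on extra variables that determine the Taylor expansion of the curve, which make high-order contact cheap to impose. This idea is taken from the ``hidden derivative'' interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} for Reed--Solomon codes. Closely related are Lewko's proof of a Szemer\'edi--Trotter theorem in arbitrary fields \cite{Lew} (see also \cite{MX}) and its extension to algebraic families of curves in \cite{LQH}. Our setting requires the dimension of the family and the degree of the curves to grow with $p$. It also requires constants good enough for sets of density $1/2$.

The use of Wronskians and their difference analogues to limit the vanishing of a space of polynomials follows the work of Guruswami and Kopparty on subspace designs \cite{GK}. For polynomial $f$, we iterate an argument of this kind along a tree of non-archimedean discs.

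\subsection{Outline}
Section \ref{sec: operator} puts the bijective and square-and-add chains in a common framework. Section \ref{sec: counting} contains the algebraic argument, and ends with the estimate for the maps \eqref{eq: words}. Theorems \ref{thm: main} and \ref{thm: square} are deduced from it in Section \ref{sec: mixing}.

\subsection{Notation}
For $\phi:\F_p\to\mathbf{R}$ we write $\|\phi\|^2=\sum_x\phi(x)^2$ and $\tau_c\phi(x)=\phi(x+c)$. The degree of a map $P/Q$ in lowest terms is $\max(\deg P,\deg Q)$, and its value at a pole is $\infty$. All implied constants are absolute.

\section{The transition operator}
\label{sec: operator}
The transition operator of \eqref{eq: chain} is
\begin{equation*}
K\phi=(M\phi)\circ f,\qquad\text{where}\qquad M\phi=\sum_{c\in\F_p}\mu(c)\tau_c\phi.
\end{equation*}
In the setting of Theorem \ref{thm: main}, let $\mathcal{F}$ be the space of all real functions on $\F_p$. In the setting of Theorem \ref{thm: square}, let $\mathcal{F}$ be the space of even functions. On this space squaring behaves like a bijection.

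\begin{lemma}
\label{lem: operator}
In both settings, $K$ maps every function into $\mathcal{F}$. For $\phi\in\mathcal{F}$ we have $\sum_xK\phi(x)=\sum_x\phi(x)$ and $\|K\phi\|=\|M\phi\|$.
\end{lemma}
\begin{proof}
This is clear for a bijection, so let $f(x)=x^2$. Any function of $x^2$ is even. Since $-1$ is not a square in $\F_p$, each pair $\{\pm y\}$ with $y\neq0$ contains exactly one square. Hence $\sum_x\psi(x^2)=\sum_y\psi(y)$ for every even $\psi$. If $\phi$ is even then so is $M\phi$, because $\mu$ is symmetric. Now take $\psi=M\phi$ and $\psi=(M\phi)^2$.
\end{proof}

Thus the restriction of $K$ to $\mathcal{F}$ is the transition operator of a chain on $\Omega=\F_p$ or on $\Omega=\F_p/\{\pm1\}$ respectively. The image in $\Omega$ of the uniform measure on $\F_p$ is stationary for it. In both settings, the measure $\pi$ of the theorem satisfies
\begin{equation}
\label{eq: pi}
\pi(S)=\frac1p\sum_{x\in\F_p}K1_S(x)\qquad\text{for all }S\subseteq\F_p.
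\end{equation}

\section{Counting solutions with the polynomial method}
\label{sec: counting}
Throughout this section, $g=P/Q\in\F_p(x)$ is a rational map in lowest terms of degree $e$, with $2\leq e\leq d$. It need not be a bijection. For $u_1,u_2,\ldots\in\F_p$, define rational functions by
\begin{equation*}
F_{\emptyset}=g,\qquad F_{(u_1,\dots,u_i)}=g\left(F_{(u_1,\dots,u_{i-1})}+u_i\right).
\end{equation*}
Fix an integer $m\geq1$ and set
\begin{equation}
\label{eq: parameters}
\Delta=d^{m+1},\qquad r=600m\Delta^2.
\end{equation}
For $u\in\F_p^m$ and $c\in\F_p$, the function $F_u+c$ is a composition of $m+1$ maps of the form $g+h$, and has degree $e^{m+1}\leq\Delta$.

Let $\LL=\F_p(x)$ and let $U=(U_1,\dots,U_m)$ be indeterminates. Call $G\in\F_p[U,x,y]$ \emph{admissible} if it is non-zero, has degree less than $r$ in each $U_i$, and has degree less than $p$ in $y$. The degree in $x$ is unrestricted. Say that $G$ \emph{vanishes along} $(u,c)\in\F_p^{m+1}$ if
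\begin{equation*}
G(u,x,F_u(x)+c)=0\quad\text{in }\LL.
\end{equation*}

\subsection{The auxiliary polynomial}
We first find one polynomial that vanishes along all the curves with many points in $A\times B$.

\begin{lemma}
\label{lem: interpolation}
Let $A,B\subseteq\F_p$ be non-empty, with $|B|\leq\min(2|A|,p/2)$. There is an admissible $G$ which vanishes along every $(u,c)\in\F_p^{m+1}$ satisfying
\begin{equation}
\label{eq: rich}
|\{a\in A: F_u(a)+c\in B\}|\geq\tfrac34|A|.
\end{equation}
\end{lemma}
\begin{proof}
Let $P^*,Q^*$ be the binary forms of degree $e$ obtained by homogenizing $P,Q$. Their only common zero is $(0,0)$. Starting from $(P_0,Q_0)=(P,Q)$, define polynomials in $\F_p[U,x]$ by
\begin{equation*}
P_i=P^*(P_{i-1}+U_iQ_{i-1},Q_{i-1}),\qquad Q_i=Q^*(P_{i-1}+U_iQ_{i-1},Q_{i-1}).
\end{equation*}
Then $P_m$ and $Q_m$ have degree at most $\Delta$ in each variable, and $F_u=P_m(u,x)/Q_m(u,x)$. By induction, $P_i$ and $Q_i$ have no common zero. So $F_u(a)\neq\infty$ exactly when $Q_m(u,a)\neq0$.

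Fix $a\in A$, and write $P_m(U,a+z)=\sum_j\alpha_jz^j$ and $Q_m(U,a+z)=\sum_j\beta_jz^j$ with $\alpha_j,\beta_j\in\F_p[U]$. Define two elements of $\F_p[U][[t]]$ by
\begin{equation*}
X_a=a+\beta_0^2t,\qquad Y_a=\frac{\sum_{j\geq1}(\beta_0\alpha_j-\alpha_0\beta_j)\beta_0^{2j-2}t^j}{1+\sum_{j\geq1}\beta_j\beta_0^{2j-1}t^j}.
\end{equation*}
Substituting $z=\beta_0^2t$ shows that, for every $u\in\F_p^m$ with $\beta_0(u)\neq0$,
\begin{equation}
\label{eq: local}
F_u(X_a(u,t))=F_u(a)+Y_a(u,t).
\end{equation}
Consider the power series in which, for every $j\geq0$, the coefficient of $t^j$ has degree at most $2j\Delta$ in each $U_i$. They form an $\F_p$-algebra that is closed under inverting series with constant term $1$. Both $X_a$ and $Y_a$ lie in this algebra.

Let $D=30\Delta$. We look for $G$ with
\begin{equation*}
\deg_{U_i}G<r,\qquad\deg_xG<18\Delta|A|,\qquad\deg_yG<2|B|,
\end{equation*}
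such that
\begin{equation}
\label{eq: conditions}
G(U,X_a,b+Y_a)\equiv0\pmod{t^D}\qquad\text{for all }(a,b)\in A\times B.
\end{equation}
There are $36\Delta|A||B|r^m$ unknown coefficients. For $j<D$, the coefficient of $t^j$ in $G(U,X_a,b+Y_a)$ has degree less than $r+2D\Delta=r(1+\frac1{10m})$ in each $U_i$. So \eqref{eq: conditions} is a system of at most
\begin{equation*}
|A||B|\cdot D\cdot r^m\left(1+\frac1{10m}\right)^m<34\Delta|A||B|r^m
\end{equation*}
homogeneous linear equations. It has a non-zero solution $G$, which is admissible because $2|B|\leq p$.

Now let $(u,c)$ satisfy \eqref{eq: rich}, and put
\begin{equation*}
R(x)=Q_m(u,x)^{2|B|}\,G(u,x,F_u(x)+c).
\end{equation*}
This is a polynomial of degree at most $18\Delta|A|+2\Delta|B|\leq22\Delta|A|$. Suppose that $a\in A$ and $b=F_u(a)+c\in B$. Then $\beta_0(u)=Q_m(u,a)\neq0$, so \eqref{eq: local} and \eqref{eq: conditions} show that $(x-a)^D$ divides $R$. Thus $R$ has at least $\frac34D|A|>22\Delta|A|$ zeros counted with multiplicity, and $R=0$.
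\end{proof}

\subsection{Non-vanishing for rational functions}
We now show that an admissible polynomial cannot vanish along every point of a large box. The condition $\deg_yG<p$ is needed for the following standard fact.

\begin{lemma}
\label{lem: determinants}
Let $E$ be a field of characteristic $p$ and let $\delta\in E^\times$. Let $\psi_1,\dots,\psi_w\in E[y]$ be monic, of degrees $n_1<\dots<n_w<p$. Then
\begin{equation*}
\det\left(\psi_i^{(j-1)}(y)\right)_{i,j=1}^w\qquad\text{and}\qquad\det\big(\psi_i(y+(j-1)\delta)\big)_{i,j=1}^w
\end{equation*}
are non-zero polynomials of degree exactly $\sum_i(n_i-i+1)$.
\end{lemma}
\begin{proof}
Let $\partial$ be differentiation in the first case, and the operator $\psi\mapsto(\psi(y+\delta)-\psi(y))/\delta$ in the second. By column operations, each determinant is a non-zero scalar multiple of $\det(\partial^{j-1}\psi_i)$. We have
\begin{equation*}
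\partial^k\psi_i=n_i(n_i-1)\cdots(n_i-k+1)y^{n_i-k}+\text{lower order terms},
\end{equation*}
where both sides are zero if $k>n_i$. So $\det(\partial^{j-1}\psi_i)$ has degree at most $\sum_i(n_i-i+1)$. Its coefficient in that degree is the Vandermonde determinant $\prod_{i<i'}(n_{i'}-n_i)$, which is non-zero modulo $p$.
\end{proof}

We also need to know that many of the functions $F_u$ are distinct. This is where the assumption $e\geq2$ enters.

\begin{lemma}
\label{lem: distinct}
Suppose that $\Delta<p$. Any given rational function equals $F_u$ for at most $(2\Delta)^m$ values of $u\in\F_p^m$.
\end{lemma}
\begin{proof}
Since $2\leq e<p$, the map $g$ is separable, and there are distinct $z_0,z_1\in\overline{\F}_p$ with $g(z_0)=g(z_1)$. Write $u=(u_1,u')$ and $\Lambda(z)=F_{u'}(z+u_1)$. Then $F_u=\Lambda\circ g$, so $F_u$ determines $\Lambda$. As $F_{u'}(z)$ is a rational function of $g(z)$,
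\begin{equation*}
\Lambda(z_0-u_1)=\Lambda(z_1-u_1).
\end{equation*}
The maps $t\mapsto\Lambda(z_0-t)$ and $t\mapsto\Lambda(z_1-t)$ are different. Otherwise $\Lambda$ would have the non-zero period $z_1-z_0$, and hence a fiber with at least $p$ points, although $1\leq\deg\Lambda\leq\Delta<p$. By cross-multiplying, two different maps of degree at most $\Delta$ agree at no more than $2\Delta$ points of $\F_p$.

So, given $F_u$, there are at most $2\Delta$ possibilities for $u_1$, and each of them determines $F_{u'}$. Repeating the argument for $u_2,\dots,u_m$ proves the lemma.
\end{proof}

\begin{proposition}
\label{prop: zero rational}
Suppose that $r^{m^2}\geq p$, and let $I\subseteq\F_p$ be an arithmetic progression with $H=r^{m+2}$ distinct terms. Then no admissible polynomial vanishes along every $(u,c)\in I^{m+1}$.
\end{proposition}
\begin{proof}
Suppose that $G$ does, and write $I=\{c_0+j\delta:0\leq j<H\}$. View $G$ as a polynomial in $U$ with coefficients in $\LL[y]$, and let $W\subseteq\LL[y]$ be the $\LL$-span of these coefficients. Its dimension $w$ satisfies $1\leq w\leq r^m\leq H$. Choose a basis $\psi_1,\dots,\psi_w$ of $W$ consisting of monic polynomials of distinct degrees. By Lemma \ref{lem: determinants},
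\begin{equation*}
R(y)=\det\big(\psi_i(y+(j-1)\delta)\big)_{i,j=1}^w\in\LL[y]
\end{equation*}
is non-zero and has degree less than $r^mp$.

Since $G$ has degree less than $r$ in each $U_i$, substituting one variable at a time shows that $G(u,x,y)\neq0$ for at least $(H-r)^m$ points $u\in I^m$. For each such $u$, the polynomial $G(u,x,y)$ is a non-zero element of $W$ which vanishes at $y=F_u+c_0+j\delta$ for $0\leq j<w$. Hence $R(F_u+c_0)=0$.

We have $\Delta<H\leq p$, so Lemma \ref{lem: distinct} applies. The number of distinct roots of $R$ in $\LL$ is therefore at least
\begin{equation*}
\left(\frac{H-r}{2\Delta}\right)^m\geq\left(\frac Hr\right)^m=r^{m^2+m}\geq r^mp.
\end{equation*}
This exceeds the degree of $R$, a contradiction.
\end{proof}

\subsection{Non-vanishing for polynomials}
The last proof needs $H\geq r^m$ because it handles all the variables $U_i$ at once. When $g$ is a polynomial, the functions $F_u+c$ form nested clusters at $x=\infty$, and this lets us handle one variable at a time.

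For non-zero $R_1,R_2\in\F_p[x]$, put $|R_1/R_2|=2^{\deg R_1-\deg R_2}$. This defines a non-archimedean absolute value on $\LL$, and we fix an extension of it to an algebraic closure $\overline{\LL}$. A \emph{disc} is a set
\begin{equation*}
\mathcal{D}=\{z\in\overline{\LL}:|z-z_0|\leq2^n\},\qquad z_0\in\LL,\quad n\in\mathbf{Z}.
\end{equation*}
For non-zero $\psi\in\LL[y]$, let $\nu_{\mathcal{D}}(\psi)$ be the number of roots of $\psi$ in $\mathcal{D}$, counted with multiplicity. For a finite-dimensional subspace $W\subseteq\LL[y]$, let $\Wr(W)$ be the Wronskian in $y$ of a basis. It is well defined up to a factor in $\LL^\times$. The next lemma is the analogue for discs of the classical formula for the order of a Wronskian at a point.

\begin{lemma}
\label{lem: disc}
Let $W\subseteq\LL[y]$ be a subspace of dimension $w\geq1$ whose elements have degree less than $p$, and let $\mathcal{D}$ be a disc. Then $\nu_{\mathcal{D}}$ takes exactly $w$ values $n_1<\dots<n_w$ on $W\setminus\{0\}$. Moreover $\Wr(W)\neq0$ and
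\begin{equation*}
\nu_{\mathcal{D}}(\Wr(W))=\sum_{i=1}^w(n_i-i+1).
\end{equation*}
\end{lemma}
\begin{proof}
After the substitution $y\mapsto z_0+x^ny$, we may assume that $\mathcal{D}=\{|z|\leq1\}$. The ring $\mathcal{O}=\{z\in\LL:|z|\leq1\}$ is a discrete valuation ring with uniformizer $1/x$ and residue field $\F_p$. If $\psi\in\mathcal{O}[y]$ has non-zero reduction $\overline\psi\in\F_p[y]$, then $\nu_{\mathcal{D}}(\psi)=\deg\overline\psi$. To see this, write $\psi$ as a scalar times $\prod_{|z|\leq1}(y-z)\prod_{|z|>1}(1-y/z)$, with $z$ running over its roots, and reduce each factor.

The $\mathcal{O}$-module $W\cap\mathcal{O}[y]$ is free of rank $w$. Any element of it that reduces to zero is $1/x$ times another element, so a basis $\psi_1,\dots,\psi_w$ has linearly independent reductions. After a change of basis over $\F_p$, we may take the $\overline\psi_i$ to be monic, of degrees $n_1<\dots<n_w<p$. Every non-zero element of $W$ has a scalar multiple in $\mathcal{O}[y]$ with non-zero reduction, so the $n_i$ are exactly the values of $\nu_{\mathcal{D}}$. Finally, the Wronskian of the $\psi_i$ reduces to that of the $\overline\psi_i$. By Lemma \ref{lem: determinants}, the latter is non-zero of degree $\sum_i(n_i-i+1)$.
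\end{proof}

\begin{proposition}
\label{prop: zero polynomial}
Suppose that $g$ is a polynomial and that $r^m\geq p$. Let $I\subseteq\F_p$ have $H=2r^2$ elements. Then no admissible polynomial vanishes along every $(u,c)\in I^{m+1}$.
\end{proposition}
\begin{proof}
Let $s=m+1$, and note that $e<H\leq p$. For $h\in I^s$, put $x_0=x$ and $x_j=g(x_{j-1})+h_j$, and let $y_h=x_s$. Thus $y_{(u,c)}=F_u+c$. We claim that if $h$ and $h'$ first differ in coordinate $i$, then
\begin{equation}
\label{eq: tree}
\deg(y_h-y_{h'})=e^s-e^i.
\end{equation}
Indeed, let $x_j'$ be the sequence attached to $h'$. Then $x_i-x_i'$ is a non-zero constant. For $j\geq i$, the polynomials $x_j$ and $x_j'$ have degree $e^j$ and the same leading coefficient. Since $p\nmid e$, the quotient $(g(x_j)-g(x_j'))/(x_j-x_j')$ has degree exactly $(e-1)e^j>0$. So $\deg(x_{j+1}-x_{j+1}')=\deg(x_j-x_j')+(e-1)e^j$, and \eqref{eq: tree} follows.

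For $0\leq k\leq m$ and $v\in I^k$, define the disc
\begin{equation*}
\mathcal{D}_v=\left\{z\in\overline{\LL}:|z-y_h|\leq2^{e^s-e^{k+1}}\right\},
\end{equation*}
where $h\in I^s$ is any sequence beginning with $v$. By \eqref{eq: tree}, the choice of $h$ does not matter. Write $vc$ for $v$ followed by $c$. For $k<m$, \eqref{eq: tree} also shows that the discs $\mathcal{D}_{vc}$, $c\in I$, are pairwise disjoint and contained in $\mathcal{D}_v$.

Now suppose that an admissible $G$ vanishes along every point of $I^{m+1}$. For $v\in I^k$, let $W_v\subseteq\LL[y]$ be the $\LL$-span of the coefficients of $G(v,U_{k+1},\dots,U_m,x,y)$, viewed as a polynomial in $U_{k+1},\dots,U_m$. Its dimension $w_v$ is at most $r^{m-k}$. For $k<m$ we have $W_{vc}\subseteq W_v$. By Lagrange interpolation in $U_{k+1}$, the spaces $W_{vc}$ for any $r$ distinct values of $c$ span $W_v$. Splitting $I$ into $2r$ sets of size $r$ gives
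\begin{equation}
\label{eq: dimensions}
\sum_{c\in I}w_{vc}\geq2rw_v.
\end{equation}

Let $\sigma_v$ be the sum of the $w_v$ values taken by $\nu_{\mathcal{D}_v}$ on $W_v\setminus\{0\}$. We prove by downward induction on $k$ that
\begin{equation}
\label{eq: induction}
\sigma_v\geq2r^{m-k+1}w_v\qquad\text{for all }v\in I^k.
\end{equation}
We may assume that $W_v\neq0$. If $k=m$, then $W_v$ is spanned by $G(v,x,y)$. This polynomial has the $H\geq2r$ roots $y_{vc}$ in $\mathcal{D}_v$, as required.

Let $k<m$ and $c\in I$, and apply Lemma \ref{lem: disc} to the space $W_v$ and the disc $\mathcal{D}_{vc}$. Each term $n_i-i+1$ is non-negative and is at least $n_i-w_v$. The $n_i$ include the $w_{vc}$ values taken on the subspace $W_{vc}$. Keeping only those terms, and using the inductive hypothesis, we get
\begin{equation*}
\nu_{\mathcal{D}_{vc}}(\Wr(W_v))\geq\sigma_{vc}-w_vw_{vc}\geq(2r^{m-k}-w_v)w_{vc}\geq r^{m-k}w_{vc}.
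\end{equation*}
Next apply Lemma \ref{lem: disc} to $W_v$ and $\mathcal{D}_v$. Since the discs $\mathcal{D}_{vc}$ are disjoint, \eqref{eq: dimensions} gives
\begin{equation*}
\sigma_v\geq\nu_{\mathcal{D}_v}(\Wr(W_v))\geq\sum_{c\in I}\nu_{\mathcal{D}_{vc}}(\Wr(W_v))\geq2r^{m-k+1}w_v.
\end{equation*}
This proves \eqref{eq: induction}.

As $G\neq0$, we have $W_\emptyset\neq0$. By \eqref{eq: induction} with $k=0$, some non-zero element of $W_\emptyset$ has at least $2r^{m+1}>p$ roots. Its degree is less than $p$, a contradiction.
\end{proof}

\subsection{The main estimate}
Suppose that $d\leq p$, and let $\ell=\log p/\log d\geq1$. With $r$ given by \eqref{eq: parameters}, choose
\begin{equation}
\label{eq: choice}
\begin{aligned}
m&=\lceil\ell^{1/2}\rceil,& H&=2r^2&&\text{if $g$ is a polynomial,}\\
m&=\lceil\ell^{1/3}\rceil,& H&=r^{m+2}&&\text{otherwise.}
\end{aligned}
\end{equation}
Since $\log r=O(m\log d)$, in the two cases we have, respectively,
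\begin{equation}
\label{eq: size of H}
\log H=O\left(\sqrt{\log p\,\log d}\right)\qquad\text{and}\qquad\log H=O\left((\log p)^{2/3}(\log d)^{1/3}\right).
\end{equation}
The first of these bounds implies the second, because $d\leq p$.

\begin{proposition}
\label{prop: main estimate}
Let $m$ and $H$ be as in \eqref{eq: choice}, and let $I\subseteq\F_p$ be an arithmetic progression with $H$ distinct terms. Let $A,B\subseteq\F_p$ be non-empty, with $|B|\leq\min(2|A|,p/2)$. Then for some $(u,c)\in I^{m+1}$,
\begin{equation*}
|\{a\in A:F_u(a)+c\in B\}|<\tfrac34|A|.
\end{equation*}
\end{proposition}
\begin{proof}
If not, Lemma \ref{lem: interpolation} gives an admissible polynomial that vanishes along every point of $I^{m+1}$. Since $r\geq d^m$, we have $r^m\geq d^{\ell}=p$ in the first case of \eqref{eq: choice}, and $r^{m^2}\geq d^\ell=p$ in the second. This contradicts Proposition \ref{prop: zero polynomial} or Proposition \ref{prop: zero rational} respectively.
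\end{proof}

\section{Bounds on the mixing time}
\label{sec: mixing}
We treat the two theorems together, in the notation of Section \ref{sec: operator}. Let $g=P/Q$ be the rational function defining $f$, with $g=x^2$ and $d=2$ for Theorem \ref{thm: square}. Fix $c_0\in\F_p$ and $\delta\in\F_p^\times$ such that $\mu(c_0)\geq\theta$ and $\mu(c_0+\delta)\geq\theta$.

We use Cheeger's inequality in the following form \cite[Theorem 13.10]{LP}.

\begin{theorem}
\label{thm: cheeger}
Let $R$ be a transition matrix on a finite set, reversible with respect to a positive probability measure $\omega$. Its second largest eigenvalue is at most $1-\Phi^2/2$, where
\begin{equation*}
\Phi=\min_{0<\omega(B)\leq1/2}\ \frac1{\omega(B)}\sum_{x\in B,\ y\notin B}\omega(x)R(x,y).
\end{equation*}
\end{theorem}

\subsection{Reduction to almost invariant sets}
For $s\geq1$, define
\begin{equation}
\label{eq: Phi}
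\Phi_s=\min_B\left(1-\frac{\|K^s1_B\|^2}{|B|}\right),
\end{equation}
where $B$ runs over the subsets of $\F_p$ with $1_B\in\mathcal{F}$ and $0<|B|\leq p/2$.

\begin{lemma}
\label{lem: TV}
For every $s\geq1$ and $n\geq0$, both the chain \eqref{eq: chain} and its lazy version satisfy
\begin{equation*}
\sup_{X_0\in\F_p}\|\Prob(X_n\in\cdot)-\pi\|_{TV}\leq2\exp\left(-\frac{\Phi_s^2\,n}{16s\log p}\right).
\end{equation*}
\end{lemma}
\begin{proof}
Let $R=(K^s)^*K^s$, with the adjoint taken in $\mathcal{F}$. By Lemma \ref{lem: operator}, this is a reversible transition operator on $\Omega$, and the constant $\Phi$ of Theorem \ref{thm: cheeger} equals $\Phi_s\in[0,1]$. Hence
\begin{equation*}
\|K^s\phi\|\leq\exp(-\Phi_s^2/4)\|\phi\|\qquad\text{for all }\phi\in\mathcal{F}\text{ with }\textstyle\sum_x\phi(x)=0.
\end{equation*}
Let $S\subseteq\F_p$ and $\phi=K1_S-\pi(S)$. Then $\phi\in\mathcal{F}$, and $\phi$ has sum zero by \eqref{eq: pi}. Also $\|\phi\|\leq\sqrt p/2$, because $K1_S$ takes values in $[0,1]$. For $n\geq1$ we have $\lfloor(n-1)/s\rfloor\geq n/s-1$, so the non-lazy chain satisfies
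\begin{equation*}
|\Prob(X_n\in S)-\pi(S)|\leq\|K^{n-1}\phi\|\leq\sqrt p\,\exp\left(-\frac{\Phi_s^2n}{4s}\right).
\end{equation*}
The left side is at most $1$, so raising it to the power $1/\log p<1$ does not decrease it. The total variation distance is therefore at most $2\exp(-\lambda n)$, where $\lambda=\Phi_s^2/(4s\log p)\leq1$. This also holds for $n=0$.

The lazy chain at time $n$ is the non-lazy chain at an independent $\mathrm{Binomial}(n,1/2)$ time. Its distance from $\pi$ is thus at most $2\big(\tfrac12+\tfrac12\exp(-\lambda)\big)^n\leq2\exp(-\lambda n/4)$.
\end{proof}

It remains to bound $\Phi_s$ from below for a suitable $s$. Given $s$, let $B$ attain the minimum in \eqref{eq: Phi}, and write
\begin{equation*}
\phi_i=K^i1_B,\qquad\eta=(\Phi_s/\theta)^{1/2}.
\end{equation*}

\begin{lemma}
\label{lem: almost invariant}
For $0\leq i<s$ and every integer $j\geq0$,
\begin{equation*}
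\|\tau_\delta\phi_i-\phi_i\|\leq2\eta|B|^{1/2},\qquad\|\tau_{c_0+j\delta}\phi_i-M\phi_i\|\leq(2j+1)\eta|B|^{1/2}.
\end{equation*}
Moreover $2\eta^2|B|\geq1$, and in particular $\Phi_s\geq\theta/p$.
\end{lemma}
\begin{proof}
Expanding the square and using Lemma \ref{lem: operator} gives
\begin{equation*}
\sum_c\mu(c)\|\tau_c\phi_i-M\phi_i\|^2=\|\phi_i\|^2-\|M\phi_i\|^2=\|\phi_i\|^2-\|\phi_{i+1}\|^2.
\end{equation*}
These quantities are non-negative, and their sum over $0\leq i<s$ is $\Phi_s|B|=\theta\eta^2|B|$. So $\|\tau_c\phi_i-M\phi_i\|\leq\eta|B|^{1/2}$ for $c=c_0$ and for $c=c_0+\delta$. Translations preserve the norm, and the two stated bounds follow from the triangle inequality.

Since $p$ is prime and $B$ is neither empty nor all of $\F_p$, we have $B+\delta\neq B$. Thus $2\leq\|\tau_\delta1_B-1_B\|^2\leq4\eta^2|B|$. The last claim follows from $|B|\leq p/2$.
\end{proof}

\subsection{Maps of degree at least two}
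Here we apply the estimate from Section \ref{sec: counting}.

\begin{proposition}
\label{prop: high degree}
Suppose that $2\leq\deg g\leq d\leq p$. Let $m$ and $H$ be as in \eqref{eq: choice}, and let $s=m+1$. Then
\begin{equation*}
\Phi_s\geq\frac{\theta}{400s^22^sH^2}.
\end{equation*}
\end{proposition}
\begin{proof}
If $H>p$, this follows from $\Phi_s\geq\theta/p$. So assume that $H\leq p$, and let $I=\{c_0+j\delta:0\leq j<H\}$. Put $\kappa=2s2^{s/2}H\eta$. The claim is that $\kappa\geq1/10$, and we suppose the contrary.

For $h\in I^s$, define maps $\F_p\to\F_p$ by $\Psi_{h,0}(a)=a$ and $\Psi_{h,j}=f\circ\Psi_{h,j-1}+h_j$. For $1\leq j\leq s$,
\begin{equation*}
\phi_{s-j}\circ\Psi_{h,j}-\phi_{s-j+1}\circ\Psi_{h,j-1}=(\tau_{h_j}\phi_{s-j}-M\phi_{s-j})\circ f\circ\Psi_{h,j-1}.
\end{equation*}
The map $f$ is at most two-to-one, so the fibers of $f\circ\Psi_{h,j-1}$ have at most $2^s$ points. By Lemma \ref{lem: almost invariant}, the right side has norm at most $2^{s/2}\cdot2H\eta|B|^{1/2}$. Summing over $j$ gives
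\begin{equation}
\label{eq: telescope}
\|1_B\circ\Psi_{h,s}-\phi_s\|\leq\kappa|B|^{1/2}\qquad\text{for all }h\in I^s.
\end{equation}

Fix $h^0\in I^s$ and let $A=\Psi_{h^0,s}^{-1}(B)$. We have $\|\phi_s\|^2=(1-\theta\eta^2)|B|\geq(1-\kappa)^2|B|$. So \eqref{eq: telescope} gives $|A|^{1/2}\geq(1-2\kappa)|B|^{1/2}$, and hence $|B|\leq2|A|$.

Now let $h=(u,c)\in I^{m+1}$ be arbitrary. By \eqref{eq: telescope}, $\|1_B\circ\Psi_{h,s}-1_A\|^2\leq4\kappa^2|B|$. So $\Psi_{h,s}(a)\in B$ for all but at most $4\kappa^2|B|$ points $a\in A$. Furthermore, $\Psi_{h,s}(a)=F_u(a)+c$ unless $\Psi_{h,j}(a)$ is a zero of $Q$ for some $0\leq j<s$. This never happens when $f(x)=x^2$. When $f$ is a bijection it happens for at most $sd$ points $a$, and
\begin{equation*}
sd\leq2sd\eta^2|B|\leq\kappa^2|B|
\end{equation*}
by Lemma \ref{lem: almost invariant} and the bound $H\geq d$.

Altogether, for every $(u,c)\in I^{m+1}$, the number of $a\in A$ with $F_u(a)+c\notin B$ is at most $5\kappa^2|B|\leq|A|/10$. This contradicts Proposition \ref{prop: main estimate}.
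\end{proof}

\subsection{Maps of degree one}
As in \cite{HPX}, we handle this case through the action of $\SL_2(\F_p)$ on the projective line. To obtain a bound that is uniform in $f$ and $\mu$, we use the main theorem of \cite{Hel}.

\begin{theorem}[Helfgott]
\label{thm: helfgott}
There is an absolute constant $C_0$ such that, for every prime $p$ and every generating set $S$ of $\SL_2(\F_p)$, each element of $\SL_2(\F_p)$ is a product of $O((\log p)^{C_0})$ elements of $S\cup S^{-1}$.
\end{theorem}

\begin{proposition}
\label{prop: degree one}
If $f\in\mathcal{B}(p,d)$ and $\deg g=1$, then $\theta/\Phi_2=O((\log p)^{C_0})$.
\end{proposition}
\begin{proof}
Take $s=2$ and let $A=\{a\in\F_p:f(a)+c_0\in B\}$. Since $f$ is a bijection, Lemma \ref{lem: almost invariant} gives $\|1_A-\phi_1\|\leq\eta|B|^{1/2}$. Let $\rho$ be the map $x\mapsto x+\delta$ on $\F_p\cup\{\infty\}$. The same lemma then gives
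\begin{equation*}
|B\triangle\rho B|\leq4\eta^2|B|,\qquad|A\triangle\rho A|\leq16\eta^2|B|.
\end{equation*}
Let $\sigma$ be the M\"obius transformation $g+c_0$. The sets $\sigma^{-1}B$ and $A$ can differ only at $\infty$ and at the pole of $g$. Hence
\begin{equation*}
|B\triangle\sigma\rho\sigma^{-1}B|\leq16\eta^2|B|+4\leq24\eta^2|B|.
\end{equation*}

The maps $\rho$ and $\sigma\rho\sigma^{-1}$ are given by non-trivial unipotent matrices. Their fixed points $\infty$ and $\sigma(\infty)$ are distinct, because $g$ is not a polynomial. In a suitable basis they are an upper and a lower elementary matrix, so they generate $\SL_2(\F_p)$. By Theorem \ref{thm: helfgott} and the triangle inequality,
\begin{equation*}
|B\triangle\xi B|=O\left((\log p)^{C_0}\eta^2|B|\right)\qquad\text{for all }\xi\in\SL_2(\F_p).
\end{equation*}
The action is transitive, so the average of the left side over $\xi$ is $2|B|\big(1-\frac{|B|}{p+1}\big)\geq|B|$. Thus $\theta/\Phi_2=\eta^{-2}=O((\log p)^{C_0})$.
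\end{proof}

\subsection{Proof of Theorems \ref{thm: main} and \ref{thm: square}}
By Lemma \ref{lem: TV}, it is enough to find $s$ with
\begin{equation}
\label{eq: goal}
16s(\log p)(\theta/\Phi_s)^2\leq T.
\end{equation}
If $d>p$, then $T\geq p^C$, and \eqref{eq: goal} holds with $s=1$ because $\Phi_1\geq\theta/p$. If $\deg g=1$, take $s=2$. By Proposition \ref{prop: degree one}, the left side of \eqref{eq: goal} is then $O((\log p)^{2C_0+1})$.

In the remaining case $2\leq\deg g\leq d\leq p$, which includes Theorem \ref{thm: square}. Take $s=m+1$ with $m$ and $H$ as in \eqref{eq: choice}. Since $s\leq2^s\leq H$, Proposition \ref{prop: high degree} shows that the left side of \eqref{eq: goal} is $O(H^{11}\log p)$. By \eqref{eq: size of H}, this is at most $T$ once $C$ is large enough. \qed

\begin{remark}
\label{rmk: limit}
Our non-vanishing arguments need more than $p$ curves, so that $H^{m+1}>p$. They also need $H$ to exceed the degree of $G$ in each $U_i$, and Lemma \ref{lem: interpolation} allows this degree to exceed the degree bound $d^{m+1}$ for the curves. Together these requirements force $\log H\geq\sqrt{\log p\,\log d}$. So the bound for polynomials cannot be improved, beyond the value of $C$, by a different choice of $m$ and $H$. It remains open whether the chain $X_{n+1}=X_n^3\pm1$ mixes in $O(\log p)$ steps for all odd primes $p\equiv2\pmod3$.
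\end{remark}

\begin{thebibliography}{99}

\bibitem{BP}
A.~Ben-Hamou and Y.~Peres, \emph{Cutoff for permuted Markov chains}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023).

\bibitem{BG}
J.~Bourgain and A.~Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\F_p)$}, Ann. of Math. (2) \textbf{167} (2008), 625--642.

\bibitem{BCPZZ}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang and K.~Z. Zheng, \emph{Algorithmic list decoding of Reed--Solomon codes up to capacity}, arXiv:2609.08005 (2026).

\bibitem{CD}
S.~Chatterjee and P.~Diaconis, \emph{Speeding up Markov chains with deterministic jumps}, Probab. Theory Related Fields \textbf{178} (2020), 1193--1214.

\bibitem{CDG}
F.~R.~K. Chung, P.~Diaconis and R.~L. Graham, \emph{Random walks arising in random number generation}, Ann. Probab. \textbf{15} (1987), 1148--1165.

\bibitem{DHI}
P.~Diaconis, J.~He and I.~M. Isaacs, \emph{The square and add Markov chain}, arXiv:2008.11253 (2020).

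\bibitem{EV}
S.~Eberhard and P.~P. Varj\'u, \emph{Mixing time of the Chung--Diaconis--Graham random process}, Probab. Theory Related Fields \textbf{179} (2021), 317--344.

\bibitem{GK}
V.~Guruswami and S.~Kopparty, \emph{Explicit subspace designs}, Combinatorica \textbf{36} (2016), 161--185.

\bibitem{GS}
V.~Guruswami and M.~Sudan, \emph{Improved decoding of Reed--Solomon and algebraic-geometry codes}, IEEE Trans. Inform. Theory \textbf{45} (1999), 1757--1767.

\bibitem{He}
J.~He, \emph{Markov chains on finite fields with deterministic jumps}, arXiv:2010.10668 (2020).

\bibitem{HPX}
J.~He, H.~T. Pham and M.~W. Xu, \emph{Mixing time of fractional random walk on finite fields}, arXiv:2102.02781 (2021).

\bibitem{Hel}
H.~A. Helfgott, \emph{Growth and generation in $\SL_2(\mathbf{Z}/p\mathbf{Z})$}, Ann. of Math. (2) \textbf{167} (2008), 601--623.

\bibitem{LQH}
Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327 (2026).

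\bibitem{LP}
D.~A. Levin and Y.~Peres, \emph{Markov chains and mixing times}, second ed., American Mathematical Society, Providence, RI, 2017.

\bibitem{Lew}
M.~Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023 (2026).

\bibitem{MX}
C.~Miao and R.~Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190 (2026).

\bibitem{Shk}
I.~D. Shkredov, \emph{On multiplicative Chung--Diaconis--Graham process}, arXiv:2106.09615 (2021).

\end{thebibliography}

\end{document}
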